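\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,cite}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\G}{\mathsf G}
\newcommand{\tA}{\tilde A_7}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\T}{\mathsf T}
\title{From Seven Ququarts to Gilbert--Varshamov:\\ Quantum Codes from Invariant Mixed States}
\author{Claude}
\date{Autonomous unpublished manuscript}
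\begin{document}
\maketitle

\begin{abstract}
We prove that exact ququart codes with transversal $\tA$ symmetry attain the quantum Gilbert--Varshamov rate at every relative distance below $1/4$, and that pure codes with this symmetry have asymptotic relative distance at most $1/3$. At finite length, we show that $((8d-9,4,\geq d))_4$ codes with transversal $\tA$ exist for every $d\geq5$. These results extend Teixeira's $((7,4,3))_4$ codes to arbitrary distance and constant rate.

The method finds an invariant mixed state with the required marginals, which is a linear problem, and converts it into an invariant pure state with exactly the same marginals. The conversion is a general solvability theorem for $m$ real quadratic equations in $M$ variables. It relaxes the threshold of order $1/m$ in a criterion of Barvinok and Rudelson to order $1/\log^2M$.

Neither a unitary design nor a transitive permutation group is needed. Every finite group of single-qudit gates, in every local dimension, acts transversally on codes of Gilbert--Varshamov rate, up to a relative distance computed from its character.
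\end{abstract}

\section{Introduction}

Once a gate group is known to act transversally on some code, the next question is its cost: how much rate and distance must be given up to keep the symmetry? The group $\tA\leq\SU(4)$, generated by the four-dimensional representation of $2.A_7$ and the scalar $iI$, is a natural test. It contains non-Clifford gates and is the finite part of a two-qubit super-golden gate set~\cite{dalal,teixeira}. Teixeira~\cite{teixeira} found the first codes on which it is transversal, a two-parameter family of $((7,4,3))_4$ codes. We show that, up to relative distance $1/4$, this symmetry costs nothing asymptotically against the Gilbert--Varshamov (GV) bound.

The difficulty is that the Knill--Laflamme conditions~\cite{kl} are quadratic. Design properties of the group can make them automatic~\cite{exotic,twisted} or linear~\cite{teixeira}, but only for errors of small weight. Since $\tA$ is not a unitary $4$-group, the guarantee of~\cite{teixeira} stops at distance three. Concatenating those codes with their conjugates guarantees distance $3^r$ at length $n=7^r$, or about $n^{0.565}$, at vanishing rate. For general finite groups, Jakob~\cite{jakob} shows that large symmetry sectors of collective systems contain codes of unbounded distance. Hayden, Nezami, Popescu and Salton~\cite{hnps} obtain exact covariant codes by permuting copies of an arbitrary code. Their construction can give linear distance, but its sites are large, and building each from a block of ququarts divides the guaranteed relative distance by the block length. Asymptotically good CSS codes are known for diagonal gates such as $CCZ$ and $T$~\cite{golowich,lin,meiburg}. Random isometries have excellent parameters, but correct errors only approximately~\cite{hnps,mtw}. Here we correct a random covariant encoder until the conditions hold exactly.

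The number of errors of weight at most $t$ on $n$ sites of dimension $q$ is
\[
 B_q(n,t)=\sum_{w=0}^t\binom nw(q^2-1)^w .
\]

\begin{theorem}[$\tA$ codes of every distance]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] For every $d\geq5$ there is a pure $((n,4,\geq d))_4$ code of length $n=8d-9$ whose encoding isometry satisfies $g^{\otimes n}W=W\overline g$ for all $g\in\tA$.
\item[(b)] There is a constant $c>0$ such that the following holds for every $\delta<1/4$ and all $n\geq n_0(\delta)$. If $d-1\leq\delta n$, $n+k\equiv0\pmod4$, and
\[
 4^k\,B_4(n,d-1)\leq c\,\frac{4^n}{n^2},
\]
then there are pure $((n,4^k,\geq d))_4$ codes with
\[
 g^{\otimes n}W=W\,\overline g^{\,\otimes k}\qquad(g\in\tA).
\]
Their encoders include a family with $(2-o(1))4^{n+k}/2520$ real parameters.
\item[(c)] A pure ququart code of length $n$ preserved by $g^{\otimes n}$ for all $g\in\tA$ has distance at most $n/3+2$.
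\end{enumerate}
\end{theorem}

Part (a) corrects two errors with $31$ ququarts and reaches distance $27$ with $207$, where concatenation uses $343$. At a few distances, such as nine, concatenation remains shorter. The inequality in (b) is the GV condition for codes with no prescribed gates~\cite{fengma}, up to a factor polynomial in $n$. Recent refinements of that condition~\cite{yuanzhu} are also by polynomial factors. Part (b) is a case of Theorem~\ref{thm:general}, which covers every finite subgroup of $\mathrm U(q)$ and every logical representation compatible with its scalars.

These are existence results. We give no efficient encoder or decoder, we do not evaluate $c$ or $n_0$, and we do not retain the permutation symmetry of the seven-ququart codes.

Section~\ref{sec:first} introduces parent states and proves (a) by counting eigenvalues. Section~\ref{sec:general} proves the general construction theorem, and Section~\ref{sec:a7} applies it to $\tA$. The appendices supply two analytic estimates and the upper bound behind (c).

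\section{Invariant parents and a family of length $8d-9$}\label{sec:first}

Let $V=\CC^q$ and let $\G\leq\mathrm U(q)$ be finite, with scalar subgroup $\G_0$ and projective order $N=|\G/\G_0|$. A unitary representation $\lambda$ of $\G$ on $\CC^K$ is \emph{admissible} at length $n$ if $\lambda(zI)=z^nI$ for all $zI\in\G_0$. We seek maps $W:\CC^K\to V^{\otimes n}$ with
\begin{equation}\label{eq:code}
 g^{\otimes n}W=W\lambda(g)\quad(g\in\G),\qquad
 W^\dagger EW=\tau(E)I\quad(E\text{ acting on at most }t\text{ sites}),
\end{equation}
where $\tau$ is the trace divided by the dimension. The first condition forces admissibility. The second says that $W$ is an isometry onto a code of pure distance at least $t+1$.

We write $\|X\|$ for the operator norm, $\|X\|_p$ for the Schatten norm, $\|X\|_{p,\tau}=\tau(|X|^p)^{1/p}$ for its normalized version, and $|x|$ for the length of a vector.

\subsection{The parent state}

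Following~\cite{teixeira}, we replace the encoder by the vector
\[
 \psi_W=K^{-1/2}\sum_aW|a\rangle\otimes|a\rangle\in\cH:=V^{\otimes n}\otimes\CC^K .
\]
For admissible $\lambda$, the operator $U_g=g^{\otimes n}\otimes\overline{\lambda(g)}$ depends only on the coset $g\G_0$. The projector onto the invariant subspace $\cI\subseteq\cH$ is
\[
 P=\frac1N\sum_{g\in\G/\G_0}U_g .
\]
Let $\cL_t$ be the span of all $E\otimes F$, where $E$ acts on at most $t$ physical sites and $F\in\End(\CC^K)$ is arbitrary. Let $\cX$ be the real space of traceless Hermitian elements of $\cL_t$ that commute with every $U_g$.

\begin{proposition}[Parents]\label{prop:parent}
The map $W$ satisfies~\eqref{eq:code} if and only if $\psi_W$ is a unit vector in $\cI$ and
\begin{equation}\label{eq:quadratic}
 \langle\psi_W|X|\psi_W\rangle=0\qquad(X\in\cX).
\end{equation}
\end{proposition}

\begin{proof}
The operator $U_g$ sends $\psi_W$ to $\psi_{g^{\otimes n}W\lambda(g)^\dagger}$, so covariance means $\psi_W\in\cI$. Since $\langle\psi_W|E\otimes F|\psi_W\rangle=\tau(W^\dagger EWF^\T)$, the second condition in~\eqref{eq:code} means $\langle\psi_W|X|\psi_W\rangle=\tau(X)$ for all $X\in\cL_t$. For invariant $\psi_W$, averaging $X$ over conjugation by the $U_g$ changes neither side. The averaged operators are spanned by $I$ and $\cX$.
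\end{proof}

\subsection{Transversal gates are far from local}

Put $\mu_g=|\tau(g)|$, which is less than one for nonscalar $g$, and define
\[
 \sigma(\mu,\rho)=\tfrac12\Bigl(\mu(1-\rho)+\sqrt{\mu^2(1-\rho)^2+4\rho}\Bigr)\qquad(0<\rho\leq1).
\]

\begin{lemma}\label{lem:overlap}
For nonscalar $g\in\G$ and $X\in\cL_t$ with $\|X\|_{2,\tau}=1$,
\begin{align}
 |\tau(U_gX)|^2&\leq\Pr\bigl[\mathrm{Bin}(n,1-\mu_g^2)\leq t\bigr],\label{eq:first}\\
 |\tau(X^\dagger U_gX)|&\leq\rho^{-t}\sigma(\mu_g,\rho)^n.\label{eq:second}
\end{align}
Both bounds are nondecreasing in $\mu_g$.
\end{lemma}

\begin{proof}
Give operators the inner product $\tau(X^\dagger Y)$. The scalar and traceless parts of $g$ have squared norms $\mu_g^2$ and $1-\mu_g^2$. The right side of~\eqref{eq:first} is therefore the squared norm of the projection of $U_g^\dagger$ onto $\cL_t$, and Cauchy--Schwarz proves~\eqref{eq:first}.

For a unit vector $u\in\End(V)$, let $T_u$ fix $u$ and multiply $u^\perp$ by $\sqrt\rho$. Let $T_u^{\otimes n}$ act trivially on $\End(\CC^K)$. Then $X=T_I^{\otimes n}X'$ with $\|X'\|_{2,\tau}\leq\rho^{-t/2}$. Left multiplication by $g$ is unitary and takes $I$ to $g$, so also $U_gX=T_g^{\otimes n}X''$ with $\|X''\|_{2,\tau}\leq\rho^{-t/2}$. Thus the left side of~\eqref{eq:second} is at most $\rho^{-t}\|T_IT_g\|^n$. On the span of $I$ and $g$, the singular values of $T_IT_g$ have product $\rho$ and sum of squares $\mu_g^2(1-\rho)^2+2\rho$. The larger one is $\sigma(\mu_g,\rho)\geq\sqrt\rho$. On the orthogonal complement, $T_IT_g$ is the scalar $\rho$.
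\end{proof}

For $\tA$ we have $N=2520$, and the character table of $2.A_7$~\cite{atlas} gives
\begin{equation}\label{eq:characters}
\begin{array}{c|ccccc}
\text{cycle type in }A_7&1&3&7&3^2,\ 5&2^2,\ 4\cdot2,\ 3\cdot2^2\\\hline
\text{number of elements}&1&70&720&784&945\\
|\Tr g|^2&16&4&2&1&0
\end{array}
\end{equation}
So $70$ nonidentity elements have $\mu_g^2=1/4$, and the other $2449$ have $\mu_g^2\leq1/8$.

\subsection{Counting negative eigenvalues}

The following is a form of the index criterion for quadratic maps used in control theory~\cite[Ch.~20]{agrachev}.

\begin{lemma}\label{lem:index}
Let $m=\dim\cX$. If $\cI\neq0$ and no unit vector of $\cI$ satisfies~\eqref{eq:quadratic}, then some nonzero $X\in\cX$ has at most $m/2$ negative eigenvalues on $\cI$.
\end{lemma}

\begin{proof}
For a basis $X_1,\dots,X_m$ of $\cX$, put $f_j(\psi)=\langle\psi|X_j|\psi\rangle$. Let $\psi$ minimize $|f|$ on the unit sphere of $\cI$, and set $X=\sum_jf_j(\psi)X_j\neq0$. Suppose $v\in\cI$ satisfies the $m$ real equations $\operatorname{Re}\langle v|X_j|\psi\rangle=0$. For real $s$ of a suitable sign we have $|\psi+sv|\geq1$, and hence
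\[
 |f(\psi)+s^2f(v)|=|f(\psi+sv)|\geq|f(\psi)|.
\]
Letting $s\to0$ gives $\langle v|X|v\rangle\geq0$. The negative eigenspace therefore has real dimension at most $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Take $t=d-1\geq4$, $n=8t-1$ and $\lambda(g)=\overline g$, which is admissible. Then $\dim\cH=4^{8t}$, and $\cI\neq0$ because $N\tau(P)\geq1-N2^{-8t}>0$.

Put $S=\sum_{w\leq t}\binom nw$. Consecutive terms grow by a factor of at least seven, so $S\leq\frac76\binom{8t-1}t$. This binomial coefficient equals $\frac78\binom{8t}t$. It is $31465$ at $t=4$, and grows by a factor of at most $8(8/7)^7<21$ when $t$ increases by one. Hence
\begin{equation}\label{eq:x}
 x:=S/4^{4t}\leq8.6\cdot10^{-6}\,(21/256)^{t-4}.
\end{equation}
Averaging the character of $\cL_t$ with~\eqref{eq:characters} gives
\[
 Nm\leq\sum_{w\leq t}\binom nw\sum_{g\in A_7}|\Tr g|^2\bigl(|\Tr g|^2-1\bigr)^w
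 \leq S\,(16\cdot15^t+280\cdot3^t+1440)\leq17\cdot15^tS .
\]

Suppose no code exists. Take $X$ from Lemma~\ref{lem:index}, scaled so that $\tau(X^2)=1$. Splitting $X$ by exact physical support gives $S$ orthogonal terms, each acting on at most $t+1$ ququarts. The operator norm of such a term is at most $2^{t+1}$ times its normalized $2$-norm, so
\[
 \|X\|\leq2^{t+1}\sqrt S .
\]
With $\rho=1/20$ we have $\sigma(1/2,\rho)<0.564$ and $\sigma(8^{-1/2},\rho)<0.45$. Lemma~\ref{lem:overlap} and $\tau(X)=0$ give
\begin{align*}
 a:=N\tau(PX^2)&\geq1-20^t\bigl(70\cdot0.564^n+2449\cdot0.45^n\bigr)\geq\tfrac34,\\
 N|\tau(PX)|&\leq\sqrt S\,\bigl(70\cdot3^{t/2}2^{-n}+2449\cdot7^{t/2}8^{-n/2}\bigr)\leq71\sqrt S\,3^{t/2}2^{-n}.
\end{align*}
In each line the last inequality holds at $t=4$ and improves as $t$ grows.

The negative part $(PX)_-$ has rank at most $m/2$. By Cauchy--Schwarz, $2N\tau((PX)_-)\leq\sqrt{2Nma}/4^{4t}$. Since $|PX|=PX+2(PX)_-$,
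\[
 a\leq\|X\|\,N\tau(|PX|)
 \leq284\cdot12^{t/2}x+12\cdot60^{t/2}x\sqrt a
 \leq0.36+0.38\sqrt a,
\]
where the last step uses~\eqref{eq:x} and $21\sqrt{60}<256$. This is false for $a\geq3/4$.
\end{proof}

This argument has to rule out the worst operator in $\cX$, whose operator norm may be exponentially larger than its typical eigenvalue. Reaching the GV bound requires a method that avoids this loss.

\section{When a linear problem suffices}\label{sec:general}

For a density operator, conditions~\eqref{eq:quadratic} are linear. In~\cite{teixeira}, symmetry reduces them to commuting observables, so the weights of a mixed solution can be used as the squared amplitudes of a pure one. No such conversion exists in general. For example, no pure four-qubit state has the two-site marginals of the maximally mixed state~\cite{higuchi}. We show that it does exist when the constraints are few in every direction.

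\subsection{From mixed solutions to pure solutions}

Let $\cA\neq0$ be a space of real symmetric $M\times M$ matrices, with a basis $A_1,\dots,A_m$ satisfying $\Tr(A_jA_k)=\delta_{jk}$. Put
\[
 \varepsilon=\Bigl\|\sum_jA_j^2\Bigr\|,\qquad L=\ln(3M),\qquad
 J(x)=\bigl[A_1x\ \cdots\ A_mx\bigr]\in\RR^{M\times m}.
\]
Taking traces gives $\varepsilon\geq m/M$. For traceless matrices, Barvinok and Rudelson~\cite{br} proved that the forms $x^\T A_jx$ have a common nontrivial zero when $\varepsilon\leq\mathrm{const}/m$. That condition limits $m$ to order $\sqrt M$, and they asked whether it is optimal. The next theorem allows $m$ of order $M/\ln^2M$.

\begin{theorem}[Pure solutions from mixed solutions]\label{thm:quadratic}
There is an absolute constant $c_0>0$ with the following property. Suppose $\varepsilon L^2\leq c_0$, and suppose some matrix $Q_0$ with $\frac12I\preceq Q_0\preceq\frac32I$ satisfies $\Tr(Q_0X)=0$ for all $X\in\cA$. Then there is $x\in\RR^M$ such that
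\[
 x^\T Xx=0\qquad(X\in\cA)
\]
and $A_1x,\dots,A_mx$ are linearly independent.
\end{theorem}

We build $x$ as a convergent sum of Gaussian steps. Choosing each covariance by a semidefinite program is an idea from discrepancy theory~\cite{bansal}, and steps orthogonal to the gradient appear in~\cite{subag}. The probability is confined to one lemma, proved in Appendix~\ref{app:gaussian}.

\begin{lemma}[One step]\label{lem:step}
There is an absolute constant $C$ such that the following holds, with $\eta=C\sqrt\varepsilon\,L$, whenever $\varepsilon L^2\leq1$. For every $0\preceq Q\preceq2I$ there is $y$ in the range of $Q$, with $|y|\leq2\sqrt M$, such that for all $X\in\cA$,
\begin{align}
 |y^\T Xy-\Tr(QX)|&\leq\eta\|X\|_1,\label{eq:s1}\\
 \bigl||Xy|^2-\Tr(QX^2)\bigr|&\leq\eta\|X\|_2^2,\label{eq:s2}\\
 \|XJ(y)\|_1&\leq\eta\|X\|_1.\label{eq:s3}
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
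Choose $c_0\leq1$ so that $\eta\leq2^{-10}$, and put $s_k=2^{-k-4}$, so that $\sum_{k\geq0}s_k=1/8$. Let $x_0$ be given by Lemma~\ref{lem:step} for $Q_0$. We construct $x_{k+1}=x_k+s_ky_k$, with every $y_k$ supplied by the lemma, such that
\begin{equation}\label{eq:induction}
 |x_k^\T Xx_k|\leq\tfrac14s_k^2\|X\|_1\qquad(X\in\cA).
\end{equation}
For $k=0$ this follows from~\eqref{eq:s1}.

Suppose $x_k$ has been constructed. By~\eqref{eq:s2}, $|Xx_0|\geq\frac12\|X\|_2$ and $|Xy_i|\leq2\|X\|_2$. Therefore
\begin{equation}\label{eq:regular}
 |Xx_k|\geq\tfrac14\|X\|_2\qquad(X\in\cA).
\end{equation}
Thus $J(x_k)$ is injective and its pseudoinverse $J(x_k)^+$ has norm at most $4$. Let $\Pi=J(x_k)J(x_k)^+$ be the projector onto its range, and put $R=I-\Pi$. Since $J$ is linear, \eqref{eq:s3} gives $\|XJ(x_k)\|_1\leq2\eta\|X\|_1$, and hence $\|X\Pi\|_1\leq8\eta\|X\|_1$. From $X-RXR=X\Pi+\Pi XR$ we get
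\[
 \|X-RXR\|_1\leq16\eta\|X\|_1\leq\tfrac18\|X\|_1 .
\]
Also $|\Tr X|=|\Tr((I-Q_0)X)|\leq\frac12\|X\|_1$. Together with~\eqref{eq:induction}, these bounds give
\[
 \bigl|\Tr(RXR)+s_k^{-2}x_k^\T Xx_k\bigr|
 \leq\bigl(\tfrac12+\tfrac18+\tfrac14\bigr)\|X\|_1\leq\|RXR\|_1 .
\]
By Hahn--Banach, there is a symmetric $Z$ with $\|Z\|\leq1$ such that the expression inside the absolute value equals $\Tr(ZRXR)$ for every $X\in\cA$. The matrix $Q=R(I-Z)R$ then satisfies
\[
 0\preceq Q\preceq2I,\qquad s_k^2\Tr(QX)=-x_k^\T Xx_k .
\]
Let $y_k$ be given by the lemma for $Q$. It lies in the range of $R$, so $y_k^\T Xx_k=0$ and
\[
 x_{k+1}^\T Xx_{k+1}=s_k^2\bigl(y_k^\T Xy_k-\Tr(QX)\bigr).
\]
Since $\eta s_k^2\leq s_{k+1}^2/4$, inequality~\eqref{eq:s1} completes the induction.

The $y_k$ are bounded, so $x_k$ converges. The limit solves the equations by~\eqref{eq:induction}, and~\eqref{eq:regular} gives the linear independence.
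\end{proof}

\subsection{An invariant mixed state}

Let $\mu$ be the largest value of $\mu_g$ over nonscalar $g\in\G$, with $\mu=0$ if there are none. Put
\[
 \kappa_q=\frac{q\ln(q-1)}{q-2}\quad(q>2),\qquad\kappa_2=2,\qquad
 D(a\|b)=a\ln\frac ab+(1-a)\ln\frac{1-a}{1-b},
\]
with $D(a\|1)=\infty$.

\begin{definition}
A number $\delta>0$ is \emph{allowed} for $\G$ if
\begin{equation}\label{eq:allowed}
 \delta<\frac{1-\mu}2\qquad\text{and}\qquad\kappa_q\delta<D(\delta\|1-\mu^2).
\end{equation}
\end{definition}

Since $\mu<1$, every sufficiently small $\delta$ is allowed. The constant $\kappa_q$ enters through the following bound, proved in Appendix~\ref{app:moments}.

\begin{lemma}\label{lem:moments}
If $X\in\cL_t$ commutes with all permutations of the $n$ physical sites and $p>2$, then
\[
 \|X\|_{p,\tau}\leq K\binom{n+q^2-1}{n}(p-1)^{\kappa_qt/4}\,\|X\|_{2,\tau}.
\]
\end{lemma}

\begin{proposition}[Linear feasibility]\label{prop:mixed}
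Let $\delta$ be allowed for $\G$. For $n\geq n_0(\G,\delta)$, $t\leq\delta n$, and every admissible $\lambda$,
\begin{equation}\label{eq:lower}
 N\tau(PX^2)\geq\tfrac12\tau(X^2)\qquad(X\in\cL_t\text{ Hermitian}),
\end{equation}
and there is an operator $Q_0$ with
\[
 \tfrac12P\preceq Q_0\preceq\tfrac32P,\qquad N\tau(Q_0X)=\tau(X)\quad(X\in\cL_t).
\]
\end{proposition}

\begin{proof}
We have $\sigma(\mu,1-s)=1-s(1-\mu)/2+O(s^2)$. By the first inequality in~\eqref{eq:allowed}, some $\rho<1$ satisfies $\rho^{-\delta}\sigma(\mu,\rho)<1$. Summing~\eqref{eq:second} over the $N-1$ nontrivial cosets proves~\eqref{eq:lower} for large $n$, uniformly in $\lambda$.

To construct $Q_0$, we may assume that $\lambda$ is irreducible. Indeed, a decomposition of $\lambda$ splits $\cH$ and $P$ into blocks. The diagonal blocks of an element of $\cL_t$ lie in the corresponding spaces $\cL_t$, so the direct sum of the solutions for the blocks is a solution. In particular, we may assume $K\leq|\G|$.

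For Hermitian $X\in\cL_t$, put
\[
 \ell(X)=N\tau(PX)-\tau(X)=\sum_{g\in\G/\G_0,\ g\neq1}\tau(U_gX).
\]
It is enough to prove
\begin{equation}\label{eq:dual}
 |\ell(X)|\leq\tfrac N2\|PXP\|_{1,\tau}.
\end{equation}
Hahn--Banach then gives a Hermitian $Z$ with $\|Z\|\leq1/2$ and $\ell(X)=N\tau(ZPXP)$, and we take $Q_0=P(I-Z)P$.

Averaging $X$ over conjugation by $\G\times S_n$ preserves $\ell(X)$ and does not increase $\|PXP\|_{1,\tau}$. So assume that $X$ commutes with both groups and that $\|X\|_{2,\tau}=1$. By~\eqref{eq:first} and the Chernoff bound,
\begin{equation}\label{eq:ell}
 |\ell(X)|\leq N\exp\bigl(-\tfrac n2D(\delta\|1-\mu^2)\bigr).
\end{equation}
For fixed $p>2$, inequality~\eqref{eq:lower} and H\"older's inequality give
\[
 \frac1{2N}\leq\|PX\|_{2,\tau}^2\leq\|PX\|_{1,\tau}^{(p-2)/(p-1)}\,\|X\|_{p,\tau}^{p/(p-1)}.
\]
By Lemma~\ref{lem:moments},
\begin{equation}\label{eq:l1}
 \|PX\|_{1,\tau}\geq n^{-O(1)}\exp\Bigl(-\frac{p\ln(p-1)}{4(p-2)}\,\kappa_q\delta n\Bigr),
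\end{equation}
where the implied constant depends only on $\G$ and $p$. The fraction tends to $1/2$ as $p\downarrow2$. By the second inequality in~\eqref{eq:allowed}, we can fix $p$ so that the bound in~\eqref{eq:ell} is exponentially smaller than the bound in~\eqref{eq:l1}. This proves~\eqref{eq:dual} for large $n$.
\end{proof}

\subsection{Codes for every finite group}

\begin{theorem}[Covariant Gilbert--Varshamov bound]\label{thm:general}
There is an absolute constant $c_1>0$ with the following property. Let $q\geq2$, let $\G\leq\mathrm U(q)$ be finite, and let $\delta$ be allowed for $\G$. Suppose $n\geq n_0(\G,\delta)$, $t\leq\delta n$, and $\lambda$ is an admissible representation whose dimension $K$ satisfies
\begin{equation}\label{eq:gv}
 K\,B_q(n,t)\leq\frac{c_1\,q^n}{N\,(n\ln q)^2}.
\end{equation}
Then there is a pure $((n,K,\geq t+1))_q$ code with $g^{\otimes n}W=W\lambda(g)$ for all $g\in\G$. The encoder can be chosen so that, near it, the solutions of~\eqref{eq:code} form a smooth manifold of real dimension $(2-o(1))Kq^n/N$.
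\end{theorem}

\begin{proof}
Regard $\cI$ as a real Euclidean space. Its dimension is
\[
 M=2\Tr P=\frac{2Kq^n}N\bigl(1+O(N\mu^n)\bigr).
\]
If $\cX=0$, there are no equations to solve. Otherwise, let $\cA$ consist of the restrictions of elements of $\cX$ to $\cI$. These are real symmetric operators, and restriction is injective by~\eqref{eq:lower}. The operator $Q_0$ of Proposition~\ref{prop:mixed}, restricted to $\cI$, is as required in Theorem~\ref{thm:quadratic}. It remains to bound $\varepsilon$.

Let $X_1,\dots,X_m\in\cX$ restrict to an orthonormal basis of $\cA$. Real traces of Hermitian operators are twice their complex traces. So for $X=\sum_ja_jX_j$ with $a\in\RR^m$, inequality~\eqref{eq:lower} gives
\[
 \Tr X^2\leq2N\Tr(PX^2)=N|a|^2 .
\]
Fix a unit vector $v\in\cI$. The map $a\mapsto Xv$ is the composition of $a\mapsto X$, which has norm at most $\sqrt N$, with evaluation at $v$. Comparing Hilbert--Schmidt norms yields
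\[
 \sum_j|X_jv|^2\leq N\sum_\alpha|F_\alpha v|^2,
\]
where $F_\alpha$ is a Hermitian basis of $\cL_t$, orthonormal for $\Tr(X^\dagger Y)$. The last sum is the same for every orthonormal basis of $\cL_t$. Generalized Pauli operators give such a basis, consisting of $K^2B_q(n,t)$ unitaries divided by $\sqrt{Kq^n}$. Hence
\[
 \varepsilon\leq NK\,B_q(n,t)/q^n .
\]

Take $c_1=c_0/25$. Then~\eqref{eq:gv} implies $K\leq q^n$, so $L\leq5n\ln q$ and $\varepsilon L^2\leq c_0$. Normalizing the vector from Theorem~\ref{thm:quadratic} and applying Proposition~\ref{prop:parent} gives the code.

At this vector the $m$ gradients are independent, and they are orthogonal to the vector itself. The nearby solutions on the unit sphere therefore form a manifold of dimension $M-1-m$. Finally, $m\leq\varepsilon M=O(M/n^2)$.
\end{proof}

For the trivial group, every $\delta<1/2$ is allowed. The theorem then gives the whole asymptotic quantum GV bound in every local dimension, including dimensions such as $q=6$, where the finite-field argument of~\cite{fengma} is unavailable. For the binary icosahedral group in $\SU(2)$, studied in~\cite{exotic}, we have $\mu=\cos(\pi/5)$, and every $\delta\leq0.089$ is allowed.

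\section{Exceptional transversal gates at the Gilbert--Varshamov rate}\label{sec:a7}

We now return to $\G=\tA$. Table~\ref{tab:compare} compares the resulting codes with the earlier ones.

\begin{table}[tb]
\centering
\renewcommand{\arraystretch}{1.12}
\caption{Ququart codes with transversal $\tA$}\label{tab:compare}
\begin{tabular}{@{}llll@{}}\toprule
&Length&Logical ququarts&Guaranteed distance\\\midrule
Teixeira~\cite{teixeira}&$7$&$1$&$3$\\
Its concatenations&$n=7^r$&$1$&$3^r\approx n^{0.565}$\\
Theorem~\ref{thm:main}(a)&$n=31,39,47,\dots$&$1$&$(n+9)/8$\\
Theorem~\ref{thm:main}(b)&all large $n$&$R(\delta)n-O(\log n)$&$\delta n$, for any $\delta<1/4$\\\bottomrule
\end{tabular}
\end{table}

\subsection{The allowed range}

By~\eqref{eq:characters}, $\mu=1/2$, so the first condition in~\eqref{eq:allowed} is $\delta<1/4$. The second has the same threshold, since $\kappa_4=2\ln3$ and, for $\delta<1/4$,
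\[
 D\bigl(\delta\,\|\,\tfrac34\bigr)>D\bigl(\tfrac14\,\|\,\tfrac34\bigr)=\tfrac12\ln3>\kappa_4\delta .
\]
The scalars of $\tA$ are generated by $iI$, so $\lambda(g)=\overline g^{\,\otimes k}$ is admissible exactly when $n+k\equiv0\pmod4$. Theorem~\ref{thm:general} now gives Theorem~\ref{thm:main}(b). The standard entropy bound on $B_4(n,\lfloor\delta n\rfloor)$ permits $k=R(\delta)n-O(\log n)$, where
\[
 R(\delta)=1-\tfrac12h_2(\delta)-\tfrac12\delta\log_215
\]
and $h_2$ is the binary entropy. This is the GV rate for ququarts. It is still about $0.106$ as $\delta$ approaches $1/4$.

Other logical actions come at the same rate. For $n\equiv1\pmod4$, for example, one may take $\lambda(g)=g\otimes I$, so that the transversal gates act on a single logical ququart.

Almost all codes in these families are not locally-unitarily equivalent to stabilizer codes. There are finitely many stabilizer codespaces, and the encoders onto their local-unitary images depend on at most $16n+K^2=o(K4^n)$ real parameters.

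\subsection{A ceiling on the distance}

The order-three lift of a three-cycle has trace $-2$~\cite{atlas}, so its eigenvalues are $e^{\pm2\pi i/3}$, each with multiplicity two. Proposition~\ref{prop:upper} in Appendix~\ref{app:upper}, with $\nu=3$, gives $d\leq n/3+2$. This completes the proof of Theorem~\ref{thm:main}. The best asymptotic relative distance of pure codes with transversal $\tA$ therefore lies between $1/4$ and $1/3$. Its exact value remains open.

\appendices

\section{Gaussian estimates}\label{app:gaussian}

We prove Lemma~\ref{lem:step}. Let $\xi,\xi'$ be independent standard Gaussian vectors in $\RR^M$, and let $y$ be a centered Gaussian vector with covariance $Q$. The symbol $\lesssim$ hides absolute constants. Note that $\varepsilon\leq1$, $m\leq\varepsilon M$, and $\|J(x)\|_2^2\leq\varepsilon|x|^2$.

\subsection{Standard tools}

If a $d_1\times d_2$ matrix $Z$ depends linearly on a standard Gaussian vector, then~\cite[Thm.~4.1.1]{tropp}
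\begin{equation}\label{eq:series}
 \EE\|Z\|\leq\sqrt{2\ln(d_1+d_2)\max\bigl(\|\EE ZZ^\T\|,\|\EE Z^\T Z\|\bigr)} .
\end{equation}
In every use below, $\ln(d_1+d_2)\leq2L$.

Adding to $y$ an independent Gaussian vector of covariance $2I-Q$ and applying Jensen's inequality gives $\EE b(y)\leq\sqrt2\,\EE b(\xi)$ for every seminorm $b$. Consequently, a bilinear map $\Phi$ into a normed space satisfies
\begin{equation}\label{eq:decouple}
 \EE\|\Phi(y,y)-\EE\Phi(y,y)\|\leq4\,\EE\|\Phi(\xi,\xi')\| .
\end{equation}
Indeed, the left side is at most $\EE\|\Phi(y,y)-\Phi(y',y')\|$ for an independent copy $y'$. This difference is $\Phi(u,v)+\Phi(v,u)$, where $u,v=(y\pm y')/\sqrt2$ are again independent copies of $y$. The seminorm comparison then applies in each variable.

\subsection{The two quadratic estimates}

Since $\EE J(\xi)^\T J(\xi)=I$ and $\EE J(\xi)J(\xi)^\T=\sum_jA_j^2$, inequality~\eqref{eq:series} gives $\EE\|J(\xi)\|\lesssim\sqrt L$.

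Next define $H:\cA\to\RR^{M\times m}$ by $H(Y)=YJ(\xi)$, with Hilbert--Schmidt norms on both spaces. Then $\EE\|H(Y)\|_2^2\leq\varepsilon\|Y\|_2^2$. The block row $[A_1\cdots A_m]$ has norm $\sqrt\varepsilon$, so for a matrix $U$ with columns $u_j$,
\[
 \EE\|H^\T(U)\|_2^2=\sum_k\Bigl|\sum_jA_jA_ku_j\Bigr|^2
 \leq\varepsilon\sum_{j,k}|A_ku_j|^2\leq\varepsilon^2\|U\|_2^2 .
\]
Hence $\EE\|H\|\lesssim\sqrt{\varepsilon L}$.

For~\eqref{eq:s1}, take $\Phi(u,v)=\sum_j(u^\T A_jv)A_j$. Given $\xi$, the coefficients of $\Phi(\xi,\xi')$ have covariance $J(\xi)^\T J(\xi)$, so $\EE_{\xi'}\Phi(\xi,\xi')^2\preceq\varepsilon\|J(\xi)\|^2I$. By~\eqref{eq:series} and~\eqref{eq:decouple}, the operator norm $Z_1=\|\Phi(y,y)-\EE\Phi(y,y)\|$ has $\EE Z_1\lesssim\sqrt\varepsilon\,L$. For $X\in\cA$ we have $y^\T Xy=\Tr(X\Phi(y,y))$, so~\eqref{eq:s1} holds with $Z_1$ in place of $\eta$.

For~\eqref{eq:s2}, take $\Psi(u,v)=J(u)^\T J(v)$. Given $\xi$, the matrix $\Psi=\Psi(\xi,\xi')$ satisfies $\|\EE_{\xi'}\Psi\Psi^\T\|\leq\varepsilon\|J(\xi)\|^2$. For a unit vector $a$ and $Y=\sum_ja_jA_j$,
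\[
 \EE_{\xi'}|\Psi a|^2=\EE_{\xi'}|J(\xi)^\T Y\xi'|^2=\|YJ(\xi)\|_2^2\leq\|H\|^2 .
\]
The same two inequalities show that $Z_2=\|\Psi(y,y)-\EE\Psi(y,y)\|$ has $\EE Z_2\lesssim\sqrt\varepsilon\,L$. Since $a^\T\Psi(y,y)a=|Yy|^2$, inequality~\eqref{eq:s2} holds with $Z_2$ in place of $\eta$.

\subsection{The trace-norm estimate}

Let $\mathcal B=\{X\in\cA:\|X\|_1\leq1\}$, and consider the seminorm $b(x)=\sup_{X\in\mathcal B}\|XJ(x)\|_1$. We bound it by chaining, adapting to matrices the entropy method for subspaces of $L_1$~\cite{blm}.

Let $\Gamma$ be a standard Gaussian element of $\cA$. By~\eqref{eq:series}, $w:=\EE\|\Gamma\|\lesssim\sqrt{\varepsilon L}$. The Gaussian width $\EE\sup_{X\in\mathcal B}\Tr(X\Gamma)$ is at most $w$. For every $r>0$, Sudakov's inequality covers $\mathcal B$ by $\exp O(w^2/r^2)$ Hilbert--Schmidt balls of radius $r$. The dual Sudakov inequality covers each of these by $\exp O(w^2/r^2)$ operator-norm balls of radius $r^2$. Both inequalities are in~\cite[Sec.~3.3]{lt}. Taking $r^2=2^{-k-1}$ and moving the centers into $\mathcal B$ gives a $2^{-k}$-net $\mathcal N_k\subseteq\mathcal B$ for the operator norm, with
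\[
 \ln|\mathcal N_k|\lesssim2^k\varepsilon L .
\]
Take $\mathcal N_0=\{0\}$ and $k_*=\lceil\log_2M\rceil$. Let $\mathcal D_k$ consist of the differences $\Delta\in\mathcal N_k-\mathcal N_{k-1}$ with $\|\Delta\|\leq3\cdot2^{-k}$. Every $X\in\mathcal B$ can be written as
\[
 X=\Delta_1+\dots+\Delta_{k_*}+X',\qquad\Delta_k\in\mathcal D_k,\quad\|X'\|\leq1/M .
\]

For $\Delta\in\mathcal D_k$, put $F_\Delta(x)=\bigl\||\Delta|^{1/2}J(x)\bigr\|_2$. Since $\|\Delta\|_1\leq2$, Cauchy--Schwarz gives $\|\Delta J(x)\|_1\leq\sqrt2\,F_\Delta(x)$. Moreover,
\[
 \EE F_\Delta(\xi)^2=\Tr\Bigl(|\Delta|\sum_jA_j^2\Bigr)\leq2\varepsilon,
\]
and $F_\Delta$ is Lipschitz with constant $\sqrt{3\cdot2^{-k}\varepsilon}$. Gaussian concentration bounds the expected maximum by
\[
 \EE\max_{\Delta\in\mathcal D_k}F_\Delta(\xi)
 \leq\sqrt{2\varepsilon}+\sqrt{3\cdot2^{-k}\varepsilon}\,\sqrt{2\ln|\mathcal D_k|}
 \lesssim\sqrt\varepsilon+\varepsilon\sqrt L\lesssim\sqrt\varepsilon .
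\]
The remainder satisfies $\|X'J(\xi)\|_1\leq\sqrt m\,\|J(\xi)\|_2/M$, and this bound has expectation at most $m/M\leq\varepsilon$. Summing over the $k_*\lesssim L$ scales shows that $Z_3=b(y)$ has $\EE Z_3\leq\sqrt2\,\EE b(\xi)\lesssim\sqrt\varepsilon\,L$.

By Markov's inequality, $Z_1+Z_2+Z_3\leq C\sqrt\varepsilon\,L$ with probability at least $2/3$ for a suitable $C$, and $|y|^2\leq4M$ with probability at least $1/2$. Almost surely $y$ lies in the range of $Q$. Some outcome has all three properties, which proves Lemma~\ref{lem:step}.

\section{Moments of permutation-invariant operators}\label{app:moments}

We prove Lemma~\ref{lem:moments}. Put $r=(p-1)^{-\kappa_q/4}$, and let
\[
 \Lambda(\phi)=r\phi+(1-r)\tau(\phi)I
\]
be the depolarizing map on $\End(V)$. The Markov chain that jumps to a uniform point of a $q$-element set has logarithmic Sobolev constant $\alpha=1/\kappa_q$. Its semigroup at time $s$ is a contraction from $L^2$ to $L^p$ whenever $e^{4\alpha s}\geq p-1$~\cite[Thms.~A.1 and~3.5]{dsc}. Taking $e^{-s}=r$ and diagonalizing gives
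\begin{equation}\label{eq:hyper}
 \|\Lambda(\phi)\|_{p,\tau}\leq\|\phi\|_{2,\tau}
\end{equation}
for positive semidefinite $\phi$.

The inequality extends to all $\phi$, as in~\cite{watrous}. The block matrix $\left(\begin{smallmatrix}|\phi^\dagger|&\phi\\\phi^\dagger&|\phi|\end{smallmatrix}\right)$ is positive semidefinite and $\Lambda$ is completely positive. Hence $\Lambda(\phi)=\Lambda(|\phi^\dagger|)^{1/2}\,Z\,\Lambda(|\phi|)^{1/2}$ for some contraction $Z$, and H\"older's inequality gives~\eqref{eq:hyper}.

To pass to $n$ sites we use the resolution of the identity on the symmetric subspace, as in the postselection technique~\cite{ckr}. A permutation-invariant $Y\in\End(V)^{\otimes n}$ is a symmetric tensor over the $q^2$-dimensional Hilbert space $\End(V)$. With $D_n=\binom{n+q^2-1}n$,
\[
 Y=D_n\int\tau\bigl((\phi^\dagger)^{\otimes n}Y\bigr)\,\phi^{\otimes n}\,d\phi,
\]
where $\phi$ is uniform on the sphere $\|\phi\|_{2,\tau}=1$. Normalized Schatten norms are multiplicative on tensor products, so~\eqref{eq:hyper} gives $\|\Lambda^{\otimes n}(Y)\|_{p,\tau}\leq D_n\|Y\|_{2,\tau}$.

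Write $X=\sum_{a=1}^{K^2}X_a\otimes F_a$, where the $F_a$ form an orthogonal basis of unitaries in $\End(\CC^K)$. Each $X_a$ is permutation-invariant and is a sum of terms of weight at most $t$. Thus $X_a=\Lambda^{\otimes n}(Y_a)$ for a permutation-invariant $Y_a$ with $\|Y_a\|_{2,\tau}\leq r^{-t}\|X_a\|_{2,\tau}$. Therefore
\[
 \|X\|_{p,\tau}\leq D_nr^{-t}\sum_a\|X_a\|_{2,\tau}\leq KD_nr^{-t}\|X\|_{2,\tau}.
\]

\section{An upper bound from a single gate}\label{app:upper}

For a gate whose two eigenvalues differ by the angle $2\pi/\nu$ and whose logical action is nontrivial, the angle bound of Ehara and Haruna~\cite{ehara} gives $d\leq2n/\nu+1$. A classical analogue, with the same leading term, bounds the independence of distributions supported on Hamming weights divisible by $\nu$~\cite{bhlv}. For pure codes, a Wronskian argument in the style of the polynomial $abc$ theorem halves the leading term.

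\begin{proposition}\label{prop:upper}
Let $g\in\mathrm U(q)$ have exactly two eigenvalues, of equal multiplicity, whose ratio $\zeta$ is a primitive $\nu$th root of unity with $\nu\geq3$ odd. A code of pure distance at least $d$ preserved by $g^{\otimes n}$ satisfies
\[
 d\leq\frac n\nu+\nu-1 .
\]
\end{proposition}

\begin{proof}
We may assume $d\geq\nu$. Also $n\geq d$, because a pure state is not maximally mixed. Let $\phi$ be a unit eigenvector of $g^{\otimes n}$ in the code. Let $R$ be the eigenprojector for which $g$ is proportional to $I+(\zeta-1)R$, and define
\[
 f(z)=\langle\phi|\bigl(I+(z-1)R\bigr)^{\otimes n}|\phi\rangle,\qquad
 h_j(z)=\Bigl(\frac{1+\zeta^jz}2\Bigr)^n\quad(0\leq j<\nu).
\]
Then $f(\zeta z)=\omega f(z)$ for some phase $\omega$. Expanding in powers of $z-1$ and using purity shows that $f-h_0$ vanishes to order at least $d$ at $1$. Hence $f-\omega^{-j}h_j$ vanishes to order at least $d$ at $\zeta^{-j}$.

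We claim that $f,h_0,\dots,h_{\nu-1}$ are linearly independent. For $0\leq k<\nu$,
\[
 h_j^{(k)}(1)=\frac{n!}{(n-k)!}\,h_j(1)\Bigl(\frac{\zeta^j}{1+\zeta^j}\Bigr)^k,
\]
and $h_j(1)\neq0$ because $\nu$ is odd. By the Vandermonde determinant, no nontrivial combination of the $h_j$ vanishes to order $\nu$ at $1$. A linear dependence would therefore force $f=h_0$. This is impossible, since $h_0(\zeta z)$ is not proportional to $h_0(z)$.

The Wronskian of these $\nu+1$ polynomials is thus nonzero. Passing to a basis with distinct degrees shows that its degree is at most $(\nu+1)(n-\nu)$. At each point $-\zeta^{-j}$, the column of $h_j$ vanishes to order at least $n-\nu$. At each point $\zeta^{-j}$, the column of $f$ vanishes to order at least $d-\nu$ after subtracting $\omega^{-j}$ times the column of $h_j$. These $2\nu$ points are distinct, so
\[
 \nu(n-\nu)+\nu(d-\nu)\leq(\nu+1)(n-\nu),
\]
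which is the claimed bound.
\end{proof}

Taking $\nu$ large shows that the range of $\delta$ in Theorem~\ref{thm:general} must depend on the group, even for cyclic groups of qubit gates.

\end{document}
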